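\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hg}{\mathcal{H}_g}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\hat{\mathcal{D}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hd}{\hat d}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A Largest Acylindrical Action of the Handlebody Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the handlebody group of every genus $g\geq 2$ has a largest, and hence a universal, acylindrical action, and we determine its generalized loxodromic elements.
\end{abstract}

\maketitle

\section{Introduction}

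Following Osin \cite{Osin}, an element of a group is \emph{generalized loxodromic} if it is loxodromic for some acylindrical action on a hyperbolic space. An acylindrical action on a hyperbolic space is \emph{universal} if all such elements are loxodromic for it. A stronger property, introduced by Abbott, Balasubramanya and Osin \cite{ABO}, is that of being \emph{largest}: the action is cobounded, and the space admits a coarsely equivariant, coarsely Lipschitz map to every other hyperbolic space on which the group acts acylindrically and coboundedly. The model is the action of a mapping class group on the curve graph. Some finitely generated groups have no universal action \cite{Abbott}, while every hierarchically hyperbolic group has a largest one \cite{ABD}.

Chesser \cite{Che22} showed that the genus $2$ handlebody group is hierarchically hyperbolic, with the disk graph at the top of the hierarchy, so \cite{ABD} applies to it. In higher genus this route is closed. The handlebody group has exponential Dehn function \cite{HH}, so it is not hierarchically hyperbolic, and its action on the disk graph is not acylindrical \cite[Corollary~7.4]{Che22}. Andrew, Hensel, Hughes and Wade asked for a description of its generalized loxodromic elements \cite[Problem~10]{AHHW}. They also asked whether it has a universal acylindrical action, and whether that action can be cobounded \cite[Problem~11]{AHHW}. We settle both problems in every genus.

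Let $V$ be a handlebody of genus $g\geq 2$, let $S=\partial V$, and let $\hg<\mcg(S)$ be the group of mapping classes that extend to $V$. A \emph{meridian} is an essential curve in $S$ bounding a disk in $V$. The \emph{disk graph} $\D$ has the meridians as vertices, with edges recording disjointness. An \emph{annular pair} is a pair of disjoint, non-isotopic essential curves in $S$ that are not meridians and that cobound a properly embedded annulus in $V$. The \emph{electrification} $\Dh$ is obtained from $\D$ by joining two meridians whenever some annular pair is disjoint from both.

\begin{theorem}\label{thm:main}
The graph $\Dh$ is hyperbolic, and $\hg$ acts on it acylindrically and coboundedly. For every acylindrical action of $\hg$ on a hyperbolic space $X$, there is a coarsely equivariant, coarsely Lipschitz map $\Dh\to X$. In particular, the action on $\Dh$ is largest and universal.
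\end{theorem}

A \emph{domain} is a connected essential subsurface of $S$, possibly $S$ itself, that is not an annulus or a pair of pants. A multicurve \emph{misses} a domain if it can be isotoped off it, and \emph{cuts} it otherwise. A \emph{witness} is a domain cut by every meridian. We call a witness \emph{strong} if it is also cut by every annular pair. A \emph{pseudo-Anosov component} of $f\in\hg$ is a domain on which some power of $f$ restricts to a pseudo-Anosov map.

\begin{theorem}\label{thm:lox}
For $f\in\hg$ the following are equivalent.
\begin{enumerate}
\item $f$ is generalized loxodromic in $\hg$.
\item $f$ is loxodromic on $\Dh$.
\item Some pseudo-Anosov component of $f$ is a strong witness.
\end{enumerate}
\end{theorem}

In $\mcg(S)$ only pseudo-Anosov elements are generalized loxodromic. It was expected in \cite{AHHW} that $\hg$ may have more, and it does.

\begin{cor}\label{cor:reducible}
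For every $g\geq 2$, the group $\hg$ has reducible generalized loxodromic elements.
\end{cor}

A finitely generated subgroup of $\mathcal H_2$ is stable if and only if it quasi-isometrically embeds in the disk graph, and this fails in higher genus \cite{Che22}. Our last result gives the missing condition for the sufficiency.

\begin{theorem}\label{thm:subgroups}
Let $G<\hg$ be finitely generated. The orbit map $G\to\Dh$ is a quasi-isometric embedding if and only if the orbit map $G\to\D$ is one and every infinite order element of $G$ is generalized loxodromic in $\hg$. In that case $G$ is stable in $\hg$.
\end{theorem}

We do not know whether every stable subgroup arises this way when $g\geq 3$.

\subsection{Attributions}
The form of the electrification and the strategy for Theorem~\ref{thm:subgroups} come from Chesser and Leininger's work on purely pseudo-Anosov subgroups of $\mathcal H_2$ \cite{CL}. They electrify a tree along the subtrees associated to curves. They bound overlaps with those subtrees by a pigeonhole argument that produces a reducible element, and they finish with the Masur--Schleimer distance formula. Here the disk graph replaces the tree, and the meridians disjoint from an annular pair replace the subtrees. A version of their pigeonhole argument appears in Lemma~\ref{lem:overlap}.

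Electrifying the disk graph along reducing surfaces was suggested in \cite{AHHW}. Hamenst\"adt \cite{Ham} studied coarser electrifications, and $\Dh$ is an analogue of the cyclic splitting graph of a free group \cite{Mann}. Chesser \cite{Che26} proved that loxodromic elements of $\D$ itself are pseudo-Anosov on a witness. Our count of large domains follows the acylindricity proof of Behrstock, Hagen and Sisto \cite{BHS1}, and our proof that the action is largest is modeled on \cite{ABO}. Lemma~\ref{lem:overlap} borrows a device of Bestvina, Bromberg, Kent and Leininger \cite{BBKL}. The last step of Theorem~\ref{thm:subgroups} is the alignment argument of Dowdall and Taylor \cite{DT}.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:lox} and \ref{thm:subgroups}}

We write $d$ and $\hd$ for the metrics on $\D$ and $\Dh$. We fix a hyperbolic metric on $S$ and represent curves by geodesics. For an annular pair $v$, let $\D(v)$ be the set of meridians disjoint from $v$.

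There are four steps. In \S\ref{S:electrify} we retract $\D$ onto each $\D(v)$ and deduce that $\Dh$ is hyperbolic (Proposition~\ref{prop:hyp}). In \S\ref{S:witness} we show that meridians far apart in $\Dh$ are far apart in some strong witness (Proposition~\ref{prop:far}). In \S\ref{S:acyl} we combine this with a theorem of Johannson to obtain acylindricity (Proposition~\ref{prop:acyl}), and then Theorems~\ref{thm:main} and~\ref{thm:lox}. Theorem~\ref{thm:subgroups} is proved in \S\ref{S:orbit}.

\subsection{An electrification of the disk graph}\label{S:electrify}

We start from a theorem of Masur and Schleimer \cite{MS}.

\begin{theorem}\label{thm:MShyp}
The graph $\D$ is connected and hyperbolic.
\end{theorem}

\begin{prop}\label{prop:hyp}
The graph $\Dh$ is hyperbolic. Every geodesic of $\D$ is at uniformly bounded Hausdorff $\hd$-distance from any geodesic of $\Dh$ with the same endpoints.
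\end{prop}

The proof rests on the following surgery.

\begin{lemma}\label{lem:surgery}
Let $v$ be an annular pair and $\alpha$ a meridian crossing $v$. There is an arc $\omega$ of $\alpha$, meeting $v$ exactly in its endpoints, such that some boundary component of a regular neighborhood of $v\cup\omega$ is a meridian.
\end{lemma}

\begin{proof}
Let $A$ be an annulus bounded by $v$, and let $D$ be a disk bounded by $\alpha$ and transverse to $A$. The curves of $v$ are not meridians, so $A$ is $\pi_1$-injective. Every circle of $D\cap A$ therefore bounds a disk in $A$, and innermost disk exchanges remove these circles without moving $\alpha$. An arc $\beta$ of $D\cap A$ that is outermost in $D$ cuts off a disk $D_0\subset D$ with $\partial D_0=\beta\cup\omega$, where $\omega\subset\alpha$.

Suppose $\beta$ cuts a disk $A_0$ off $A$. Then $D_0\cup A_0$ is a disk whose boundary consists of $\omega$ and an arc of $v$. This curve is essential in $S$, since geodesics form no bigons.

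Otherwise $\beta$ joins the two curves of $v$. Boundary compressing $A$ along $D_0$ gives a disk bounded by the band sum of these curves along $\omega$. The band sum is essential, since the two curves are not isotopic.

In both cases the curve is isotopic to a boundary component of a regular neighborhood of $v\cup\omega$.
\end{proof}

Define $r_v\colon\D^0\to\D(v)$ to be the identity on $\D(v)$, and to send any other meridian to a choice of meridian given by Lemma~\ref{lem:surgery}. In particular $\D(v)$ is nonempty.

\begin{lemma}\label{lem:qc}
There is a constant $Q$ such that $\D(v)$ is $Q$-quasiconvex in $\D$ for every annular pair $v$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be adjacent in $\D$. If one of them lies in $\D(v)$, then $r_v\alpha$ and $r_v\beta$ are disjoint. Otherwise they come from disjoint arcs $\omega,\omega'$. Take the neighborhood of $v\cup\omega'$ much thinner than that of $v\cup\omega$. Their boundaries then meet in four points, so $i(r_v\alpha,r_v\beta)\leq 4$. Surgery along outermost arcs shows that meridians with intersection number $n$ are at distance at most $n+1$. Hence $d(r_v\alpha,r_v\beta)\leq5$.

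Form a graph on $\D(v)$ by joining meridians at $d$-distance at most $5$, and let $d_v$ be its metric. Applying $r_v$ to geodesics of $\D$ gives $d_v\leq d\leq 5d_v$ on $\D(v)$. So any two points of $\D(v)$ are joined by a uniform quasi-geodesic of $\D$ with vertices in $\D(v)$. The lemma follows from Theorem~\ref{thm:MShyp} and the stability of quasi-geodesics.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Kapovich and Rafi \cite[\S2]{KR} show that both conclusions hold for a graph obtained by adding edges to a hyperbolic graph, provided that old geodesics joining the endpoints of new edges have uniformly bounded diameter in the new graph. By Lemma~\ref{lem:qc}, $2Q+1$ is such a bound.
\end{proof}

\subsection{Distance formulas and strong witnesses}\label{S:witness}

For a domain $Y$, let $\C(Y)$ be its curve graph, which is the Farey graph in complexity one. Let $\pi_Y$ be the subsurface projection of \cite{MM2}. For multicurves $x,y$ cutting $Y$, put $d_Y(x,y)=\diam(\pi_Y(x)\cup\pi_Y(y))$. A domain containing a witness is a witness, and likewise for strong witnesses.

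We fix a constant $M=M(g)$ for which the following known statements hold.

\begin{itemize}
\item[(P1)] If some component of $x\cap Y$ equals or is disjoint from some component of $y\cap Y$, then $d_Y(x,y)\leq M$. In general $d_Y(x,y)$ is bounded in terms of $i(x,y)$, independently of $Y$. See \cite{MM2}.

\item[(P2)] Suppose that $x$ and $y$ cut both $Y$ and $Z$, that $\partial Y$ cuts $Z$, and that $d_Y(x,y)>M$. Then
\[ d_Z(x,\partial Y)\leq d_Z(x,y)+M. \]
This follows from Behrstock's inequality \cite{Beh} when $Y$ and $Z$ overlap, and from the bounded geodesic image theorem \cite{MM2} when $Y\subsetneq Z$.

\item[(P3)] For each $K$ there is $N(K)$ with the following property. If $\alpha,\beta$ are meridians and $Y_1,\dots,Y_{N(K)}$ are distinct witnesses with $d_{Y_i}(\alpha,\beta)>M$, then some $Y_i$ is properly contained in a domain $Z$ with $d_Z(\alpha,\beta)>K$. This is \cite[Lemma~2.5]{BHS2}, applied to markings containing $\alpha$ and $\beta$.

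\item[(D1)] For each $K$ there is $R_0(K)$ such that, if meridians $\alpha,\beta$ satisfy $d_Y(\alpha,\beta)\leq K$ for every witness $Y$, then $d(\alpha,\beta)\leq R_0(K)$. This follows from the Masur--Schleimer distance formula for $\D$, to which annuli make no contribution \cite[Theorem~1.1 and \S19]{MS}.

\item[(D2)] Let $Y,Z$ be disjoint witnesses such that $\pi_Y(\D)$ and $\pi_Z(\D)$ both have diameter greater than $M$. Then there is a witness $Y'$, not disjoint from $Z$, with
\[ |d_Y(\alpha,\beta)-d_{Y'}(\alpha,\beta)|\leq M \]
for all meridians $\alpha,\beta$. In the language of \cite[\S\S5, 12]{MS}, large holes for $\D$ interfere. Here $Y$ and $Y'$ are the two horizontal boundary components of a product $I$-bundle in $V$.
\end{itemize}

The endpoints of an edge of $\Dh$ are either disjoint or both disjoint from one annular pair. So (P1) gives
\begin{equation}\label{eq:lip}
d_Y(\alpha,\beta)\leq 2M\,\hd(\alpha,\beta)+M
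\end{equation}
for every strong witness $Y$. The next proposition is a converse.

\begin{prop}\label{prop:far}
For each $K$ there is $R(K)$ such that any meridians $\alpha,\beta$ with $\hd(\alpha,\beta)>R(K)$ satisfy $d_Y(\alpha,\beta)>K$ for some strong witness $Y$.
\end{prop}

We will prove this by routing a path from $\alpha$ to $\beta$ through boundedly many of the sets $\D(v)$. The following lemma controls one such detour.

\begin{lemma}\label{lem:detour}
Let $v$ be an annular pair, let $\alpha,\beta$ be meridians, and let $Z$ be a witness.
\begin{enumerate}
\item If $v$ misses $Z$, then $d_Z(\alpha,r_v\alpha)\leq M$.
\item If $v$ misses some witness $Y$ with $d_Y(\alpha,\beta)>6M$, then
\[ d_Z(\alpha,r_v\alpha)\leq d_Z(\alpha,\beta)+3M. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $\alpha$ crosses $v$. Let $\omega\subset\alpha$ be the arc defining $r_v\alpha$. The meridian $r_v\alpha$ cuts $Z$ and lies in a neighborhood of $v\cup\omega$, so $\omega$ meets $Z$. The components of $\omega\cap Z$ are components of $\alpha\cap Z$, and they are disjoint from $r_v\alpha$. Now apply (P1).

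For (2) we may assume, by (1), that $v$ cuts $Z$. We may also assume that $\diam\pi_Z(\D)>M$.

We first arrange that $Y$ and $Z$ are not disjoint. If they are, take $Y'$ from (D2). Then $d_{Y'}(\alpha,\beta)>5M$, and (1) gives
\[ d_{Y'}(r_v\alpha,r_v\beta)\geq d_Y(r_v\alpha,r_v\beta)-M\geq d_Y(\alpha,\beta)-3M>3M. \]
Both $r_v\alpha$ and $r_v\beta$ are disjoint from $v$. If $v$ cut $Y'$, the left side would be at most $2M$. So $v$ misses $Y'$, and we replace $Y$ by $Y'$.

Now $Y$ meets $Z$, the pair $v$ misses $Y$, and $d_Y(\alpha,\beta)>M$. Since $v$ cuts $Z$, the domain $Z$ is not contained in $Y$. Hence $\partial Y$ cuts $Z$. As $v$ is disjoint from both $\partial Y$ and $r_v\alpha$, (P1) and (P2) give
\[ d_Z(\alpha,r_v\alpha)\leq d_Z(\alpha,\partial Y)+d_Z(\partial Y,v)+d_Z(v,r_v\alpha)\leq d_Z(\alpha,\beta)+3M.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
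Let $K\geq 6M$. Say that a set of annular pairs \emph{$K$-covers} $(\alpha,\beta)$ if every witness $Z$ with $d_Z(\alpha,\beta)>K$ is missed by one of them. We claim that there are constants $R_n(K)$ such that $\hd(\alpha,\beta)\leq R_n(K)$ whenever $(\alpha,\beta)$ is $K$-covered by at most $n$ annular pairs.

The case $n=0$ is (D1). Let $n\geq1$, and let $v$ belong to the cover. If $v$ misses no witness $Y$ with $d_Y(\alpha,\beta)>K$, we discard it and use induction.

Otherwise Lemma~\ref{lem:detour}(2) applies. Suppose a witness $Z$ has $d_Z(\alpha,r_v\alpha)>K+3M$. By the two parts of that lemma, $v$ cuts $Z$ and $d_Z(\alpha,\beta)>K$. So $Z$ is missed by another member of the cover. Thus the remaining pairs $(K+3M)$-cover $(\alpha,r_v\alpha)$, and by symmetry they $(K+3M)$-cover $(\beta,r_v\beta)$. Since $\hd(r_v\alpha,r_v\beta)\leq1$, we obtain
\[ \hd(\alpha,\beta)\leq 2R_{n-1}(K+3M)+1, \]
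which proves the claim.

Now suppose $d_Y(\alpha,\beta)\leq K$ for every strong witness $Y$. Consider the witnesses $Z$ with $d_Z(\alpha,\beta)>K$. Each is contained in a maximal one, and by (P3) there are fewer than $N(K)$ maximal ones. None of these is strong, so each is missed by an annular pair. These pairs $K$-cover $(\alpha,\beta)$, and we may take $R(K)=R_{N(K)}(K)$.
\end{proof}

\subsection{Acylindricity}\label{S:acyl}

An action is \emph{acylindrical} if for every $\epsilon$ there are $R$ and $N$ such that, for any two points at distance greater than $R$, at most $N$ group elements move both points by at most $\epsilon$.

\begin{prop}\label{prop:acyl}
The action of $\hg$ on $\Dh$ is acylindrical.
\end{prop}

For a domain $Y$, write $\mcg(Y)$ for the mapping class group of its interior. The group $\mcg(Y)$ acts acylindrically on $\C(Y)$. This is due to Bowditch \cite{Bow} in complexity at least two. In complexity one, $\mcg(Y)$ is hyperbolic relative to a curve stabilizer, and it follows from \cite[Proposition~5.2]{Osin}. To use this we must bound the kernel of the restriction to a strong witness.

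\begin{lemma}\label{lem:kernel}
There is $N_0=N_0(g)$ such that for every strong witness $Y$, the kernel of $\operatorname{Stab}_{\hg}(Y)\to\mcg(Y)$ has order at most $N_0$.
\end{lemma}

The proof uses Johannson's boundary patterns \cite{Joh}. Suppose a trivalent graph $\Gamma\subset S$ divides $S$ into compact embedded faces. This complete boundary pattern is \emph{useful} if the following holds: whenever a properly embedded disk in $V$ has boundary crossing $\Gamma$ in at most three points, that boundary also bounds a disk $E\subset S$ for which $E\cap\Gamma$ is the cone on $\partial E\cap\Gamma$.

For a Haken manifold with a complete and useful boundary pattern, Dehn twists along admissible essential annuli and tori generate a finite index subgroup of the mapping class group of the manifold with its pattern \cite[Corollary~27.6]{Joh}. Each boundary circle of an admissible annulus lies in a single face, and essential annuli and tori are $\pi_1$-injective.

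\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We may assume $Y\neq S$. The group $\mcg(S)$ is virtually torsion free, so it suffices to show that every $h$ in the kernel has finite order. Represent $h$ by a homeomorphism of $V$ that is the identity on $Y$.

Triangulate $Y$ and subdivide barycentrically, so that the triangulation is flag and $\partial Y$ is a full subcomplex. Take as faces the dual $2$-cells of the vertices, together with the components of $\overline{S\setminus Y}$. We call the latter \emph{outer} faces. Each face is preserved by $h$. Outer faces are pairwise disjoint, and any two faces that meet do so in a single arc. By flagness and fullness, any three faces that meet pairwise share a vertex of $\Gamma$.

We check that this pattern is useful. Let $c$ bound a disk in $V$ and cross $\Gamma$ at most three times. The faces met by $c$ are pairwise adjacent and at most three in number. Their union $U$ is therefore either a disk, or an outer face with a disk attached along at most one arc. In the second case $c$ misses the witness $Y$, so $c$ is not a meridian. In both cases, then, $c$ bounds a disk $E\subset U$.

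The part of $\Gamma$ in the interior of $U$ is empty, an arc crossed twice by $c$, or a tripod with each leg crossed once by $c$. Its ends lie on $\partial U$, outside $E$. So $E\cap\Gamma$ is the required cone.

The handlebody $V$ contains no $\pi_1$-injective torus. By Johannson's theorem, a power of $h$ is therefore isotopic to a product of twists along admissible essential annuli. The boundary curves $a,b$ of such an annulus are homotopically nontrivial in $V$. Hence they lie in outer faces and are not meridians. If they were not isotopic in $S$, they would form an annular pair missing $Y$, which is impossible as $Y$ is strong. So they are isotopic, and the twist along the annulus restricts to $(T_aT_b^{-1})^{\pm1}=1$ in $\mcg(S)$. Thus $h$ has finite order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acyl}]
It suffices to consider vertices. Fix $\epsilon>0$ and put $\epsilon'=4M\epsilon+M$. There are finitely many topological types of domains. So there are $R_1$ and $N_1$ such that, for every domain $Y$, at most $N_1$ elements of $\mcg(Y)$ move two given vertices of $\C(Y)$ at distance greater than $R_1$ by at most $\epsilon'$ each. Put $K=R_1+2\epsilon'+2M$.

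Suppose $\hd(\alpha,\beta)>R(K)$, and let
\[ \mathcal A=\{h\in\hg \mid \hd(\alpha,h\alpha)\leq\epsilon,\ \hd(\beta,h\beta)\leq\epsilon\}. \]
By Proposition~\ref{prop:far} there is a strong witness $Y$ with $d_Y(\alpha,\beta)>K$. Choose one of the greatest complexity.

For $h\in\mathcal A$, the domain $hY$ is a strong witness, and \eqref{eq:lip} gives
\[ d_{hY}(\alpha,\beta)\geq d_{hY}(h\alpha,h\beta)-2\epsilon'=d_Y(\alpha,\beta)-2\epsilon'>M. \]
If there were $N(K)$ distinct domains of this form, then by (P3) one of them would be properly contained in a domain $Z$ with $d_Z(\alpha,\beta)>K$. This $Z$ would be a strong witness of greater complexity than $Y$. So there are fewer than $N(K)$ domains $hY$ with $h\in\mathcal A$.

If $h_0,h\in\mathcal A$ and $h_0Y=hY$, then $k=h_0^{-1}h$ preserves $Y$ and moves $\alpha$ and $\beta$ by at most $2\epsilon$. Choose $x\in\pi_Y(\alpha)$ and $y\in\pi_Y(\beta)$. Their distance in $\C(Y)$ exceeds $K-2M>R_1$, and by \eqref{eq:lip} the element $k$ moves each by at most $\epsilon'$. There are thus at most $N_1$ possibilities for the image of $k$ in $\mcg(Y)$. By Lemma~\ref{lem:kernel} there are at most $N_0N_1$ possibilities for $k$. The pigeonhole principle gives $|\mathcal A|\leq N(K)N_0N_1$.
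\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hyperbolicity and acylindricity are Propositions~\ref{prop:hyp} and~\ref{prop:acyl}. The action is cobounded because there are finitely many $\hg$-orbits of meridians.

Let $\hg$ act acylindrically on a geodesic hyperbolic space $X$. By \cite[Theorem~1.1]{Osin}, every subgroup isomorphic to $\Z^2$ has bounded orbits. There is also a constant $B$, depending only on $X$, such that every subgroup with bounded orbits has an orbit of diameter at most $B$. Indeed, the orbit of a quasi-center of any orbit will do \cite[Lemma~III.$\Gamma$.3.3]{BH}.

For a meridian $u$ let $\tau_u=T_u$, and for an annular pair $u=\{a,b\}$ let $\tau_u=T_aT_b^{-1}$. Each $\tau_u$ is an infinite order element of $\hg$. Put
\[ F(u)=\{x\in X\mid \diam(\langle\tau_u\rangle\cdot x)\leq B\}. \]
Then $hF(u)=F(hu)$ for all $h\in\hg$. Since $\langle\tau_u\rangle$ is infinite, acylindricity bounds the diameter of $F(u)$ by a constant $B'$ that does not depend on $u$.

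Suppose $\alpha\neq u$ is a meridian disjoint from $u$. Then $\langle\tau_\alpha,\tau_u\rangle\cong\Z^2$, and so $F(\alpha)\cap F(u)\neq\emptyset$. Every meridian has a neighbor in $\D$, so we may choose $\Phi(\alpha)\in F(\alpha)$ for each meridian $\alpha$. The map $\Phi$ is equivariant up to an error of $B'$. It sends the endpoints of an edge of $\D$ to points at most $2B'$ apart. It sends two meridians in a common $\D(v)$ to points at most $3B'$ apart. Hence $\Phi\colon\Dh\to X$ is coarsely Lipschitz.

In particular, any element that is loxodromic on $X$ is loxodromic on $\Dh$. So the action on $\Dh$ is universal as well as largest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lox}]
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:main}. A pseudo-Anosov map of a domain $Y$ is loxodromic on $\C(Y)$ \cite{MM1}, so (3) implies (2) by \eqref{eq:lip}.

Assume (2). After passing to a power, $f$ preserves each curve of a multicurve $\sigma$ and each complementary component, and is trivial or pseudo-Anosov on each component \cite{Iva}. If $\sigma$ is empty, then $f$ is pseudo-Anosov on the strong witness $S$.

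Otherwise fix a meridian $\alpha$. Since $i(f^n\alpha,\sigma)=i(\alpha,\sigma)$ for all $n$, (P1) gives $K$ such that $d_Y(\alpha,f^n\alpha)\leq K$ for all $n$ and all witnesses $Y$ cut by $\sigma$. For large $n$ we have $\hd(\alpha,f^n\alpha)>R(K)$. By Proposition~\ref{prop:far}, some strong witness is therefore missed by $\sigma$. The component $W$ of $S\setminus\sigma$ containing it is also a strong witness. As $f$ has infinite order, Lemma~\ref{lem:kernel} shows that $f$ is nontrivial on $W$. So it is pseudo-Anosov there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reducible}]
Let $\Sigma$ be a one-holed torus if $g=2$, and a sphere with $g+1$ holes if $g\geq3$. Identify $V$ with $\Sigma\times[0,1]$, and let $Y=\Sigma\times\{0\}$. The inclusion $\overline{S\setminus Y}\to V$ is a homotopy equivalence. So no meridian misses $Y$. Moreover, two essential curves in $\overline{S\setminus Y}$ that cobound an annulus in $V$ are homotopic in $\overline{S\setminus Y}$, and hence isotopic. Thus $Y$ is a strong witness. If $\phi$ is pseudo-Anosov on $\Sigma$, then $\phi\times\mathrm{id}$ is reducible on $S$ and satisfies condition (3) of Theorem~\ref{thm:lox}.
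\end{proof}

\subsection{Quasi-isometric orbit maps}\label{S:orbit}

Let $G<\hg$ be finitely generated and torsion free. Suppose its orbit map to $\D$ is a quasi-isometric embedding and its nontrivial elements are generalized loxodromic in $\hg$. Fix a finite symmetric generating set for $G$ and a meridian $\alpha$. We first bound the overlap of the orbit $G\alpha$ with the electrified sets.

\begin{lemma}\label{lem:overlap}
For each $\rho\geq 1$ there is $L$ with the following property. If $g_0,\dots,g_n$ is a geodesic in $G$, and $v$ is an annular pair with $d(g_i\alpha,\D(v))\leq\rho$ for all $i$, then $n<L$.
\end{lemma}

\begin{proof}
Put $K=2(\rho+1)M$. For an interval $I\subset\{0,\dots,n\}$, let $W(I)$ be the possibly disconnected subsurface filled by all witnesses $Z$ such that $d_Z(g_i\alpha,g_j\alpha)>K$ for some $i,j\in I$. By (P1), $v$ misses each such $Z$, so it misses $W(I)$. If $I\subset J$, then $W(I)\subset W(J)$. When this inclusion is proper, the sum of the complexities of the components strictly increases. That sum is at most $3g-3$.

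By (D1) and the hypothesis on the orbit map, there is $\ell_0$ such that every interval $I$ of length at least $\ell_0$ has a witness $Z$ and indices $i,j\in I$ with
\begin{equation}\label{eq:big}
d_Z(g_i\alpha,g_j\alpha)>K+M.
\end{equation}
In particular $W(I)$ is then nonempty. Let $P(\ell)$ be the number of words of length $\ell$ in the generators. Define $\ell_{k+1}=\ell_k+P(\ell_k)$ and $L=\ell_{3g-3}$.

Suppose $n\geq L$, and start with an interval of length $L$. Whenever the current interval has length $\ell_{k+1}$ and contains an interval of length $\ell_k$ with a strictly smaller subsurface, pass to that subinterval. Complexity drops at each step and stays positive, so the process stops before reaching length $\ell_0$. We obtain an interval $J$ of some length $\ell_{k+1}$, all of whose subintervals $I$ of length $\ell_k$ have $W(I)=W(J)$. Write $W=W(J)$.

There are $P(\ell_k)+1$ such subintervals. Two of them, starting at $i\neq i'$, must spell the same word. Then $h=g_{i'}g_i^{-1}$ is a nontrivial element of $G$ with $hW=W$.

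By Theorem~\ref{thm:lox}, $h$ has a pseudo-Anosov component $Y$ that is a strong witness. The invariant multicurve $\partial W$ cannot cut $Y$. Nor can $Y$ lie in $W$, since $v$ cuts $Y$ and misses $W$. So $Y$ is disjoint from $W$.

Take $Z\subset W$ satisfying \eqref{eq:big} for two indices in $J$. The set $\pi_Y(\D)$ is invariant under a power of $h$ and is therefore unbounded. So (D2) gives a witness $Z'$, not disjoint from $Y$, on which those two orbit points are more than $K$ apart. But then $Z'\subset W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Suppose the orbit map to $\Dh$ is a quasi-isometric embedding. Then so is the orbit map to $\D$, since $\hd\leq d$. Also $G$ is hyperbolic, so its infinite cyclic subgroups are undistorted, and their generators are loxodromic on $\Dh$. Abbott and Manning \cite{AM} show that if a finitely generated group acts acylindrically on a hyperbolic space, then any finitely generated subgroup whose orbit map is a quasi-isometric embedding is stable. So $G$ is stable in $\hg$ by Theorem~\ref{thm:main}.

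For the converse, pass to a torsion free subgroup of finite index, so that Lemma~\ref{lem:overlap} applies. Geodesics of $G$ map to uniform quasi-geodesics of $\D$.

We first show that $\hd(\alpha,h\alpha)\to\infty$ as the word length of $h\in G$ tends to infinity. Suppose $\hd(\alpha,h\alpha)\leq R$ for an integer $R\geq 1$, and let $1=g_0,\dots,g_n=h$ be a geodesic in $G$. Replace each edge of a geodesic of $\Dh$ from $\alpha$ to $h\alpha$ by a geodesic of $\D$. By Lemma~\ref{lem:qc} and thinness of polygons in $\D$, there is $\rho_0$, depending only on $R$ and $G$, such that every $g_i\alpha$ is within $d$-distance $\rho_0$ of one of at most $R$ sets. Each of these sets is a single vertex or some $\D(v)$.

By the pigeonhole principle, one of the sets is $\rho_0$-close to both $g_i\alpha$ and $g_j\alpha$, where $j-i\geq (n+1)/R-1$. If it is a single vertex, then $j-i$ is bounded in terms of $\rho_0$. If it is $\D(v)$, then Lemma~\ref{lem:qc} places all of $g_i\alpha,\dots,g_j\alpha$ within a distance $\rho$ of $\D(v)$, where $\rho$ depends only on $\rho_0$ and $G$. Lemma~\ref{lem:overlap} then bounds $j-i$. In either case $n$ is bounded in terms of $R$.

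Next, Proposition~\ref{prop:hyp} gives a constant $c$ such that, along any geodesic of $G$ and for $i\leq j\leq k$,
\[ \hd(g_i\alpha,g_j\alpha)+\hd(g_j\alpha,g_k\alpha)\leq\hd(g_i\alpha,g_k\alpha)+c. \]
Choose $m$ so that every element of word length $m$ moves $\alpha$ by at least $c+1$ in $\Dh$. Induction gives $\hd(g_0\alpha,g_{jm}\alpha)\geq j$, and therefore
\[ \hd(g_0\alpha,g_n\alpha)\geq\lfloor n/m\rfloor-c. \]
The orbit map is Lipschitz, so it is a quasi-isometric embedding.
\end{proof}

\end{document}
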